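# The exotic Springer correspondence for $F_4$ by reduction to rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, checkable by hand, of Antor's theorem on the exotic nilcone of $F_4$ in characteristic 2. The nilcone turns out to be a product of two cones with three orbits each. This reduces the classification of its 24 orbits to linear algebra for $Sp_4$ and $SL_2\times SL_2$. The only nontrivial component group appears as $SL_2(\mathbb F_2)$, by Lang's theorem. The affine pavings are read off from the equations of the Springer fibres in Schubert cells.

## 1. The theorem

Let $G$ be the simple group of type $F_4$ over $k=\overline{\mathbb F}_2$. Fix a maximal torus and a Borel subgroup $T\subset B$. Let $W$ be the Weyl group and $\Phi^+$ the set of roots of $B$. (These roots are called negative in [A1].) We write $abcd$ for $a\alpha_1+b\alpha_2+c\alpha_3+d\alpha_4$, where $\alpha_1,\alpha_2$ are the long simple roots.

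In a Chevalley basis of $\mathfrak g$, the elements $H_{\alpha_3},H_{\alpha_4}$ and the short root vectors span a submodule $V_s$. Put $V_l=\mathfrak g/V_s$ and $V=V_s\oplus V_l$. Each root $\beta$ gives a weight vector $v_\beta\in V$. Let $V^+=V_s^+\oplus V_l^+$ be the span of the $v_\beta$ with $\beta\in\Phi^+$. Define
$$\mu:G\times^BV^+\to V,\qquad \mathfrak N=GV^+,\qquad \mathcal B_x=\mu^{-1}(x),\qquad A(x)=G_x/G_x^\circ .$$
Fibres and stabilizers have their reduced structure. Homology is Borel–Moore homology with coefficients in $\overline{\mathbb Q}_\ell$, $\ell\ne2$.

For row $i$ of Table 1, put $J=J_s\cup J_l$ and $\xi_i=\sum_{\beta\in J}v_\beta$.

**Theorem** (Antor [A1]).

1. *The elements $\xi_1,\dots,\xi_{24}$ represent the distinct $G$-orbits on $\mathfrak N$. The dimension of $G_{\xi_i}$ and the type of its reductive quotient are as in Table 1. We have $A(\xi_{17})\cong S_3$, and all other $A(\xi_i)$ are trivial.*
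2. *There is a Springer bijection*
$$\operatorname{Irr}W\longleftrightarrow\{(x,\rho): x\in\mathfrak N,\ \rho\in\operatorname{Irr}A(x),\ \rho\text{ occurs in }H_*(\mathcal B_x)\}/G .$$
*Up to conjugacy, the only pair that does not occur is $(\xi_{17},\mathrm{sgn})$.*
3. *Every $\mathcal B_x$ has an affine paving. In particular $H_{\rm odd}(\mathcal B_x)=0$.*

**Table 1.** The columns "Gram matrix" and "type" are explained in §4. A slash separates the rows of a matrix.

| $i$ | $J_s$ | $J_l$ | Gram matrix | type | $\dim G_{\xi_i}$ | reductive quotient |
|---|---|---|---|---|---|---|
| 1 | ∅ | ∅ | | | 52 | $F_4$ |
| 2 | ∅ | 2342 | | | 36 | $C_3$ |
| 3 | 1232 | ∅ | | | 36 | $B_3$ |
| 5 | 0121, 1111 | ∅ | | | 28 | $G_2$ |
| 6 | ∅ | 1220, 1122 | | | 28 | $G_2$ |
| 4 | 1232 | 2342 | 1 | mm | 30 | $B_2$ |
| 8 | 0121, 1111 | 2342 | 0 / 1 | am | 22 | $A_1$ |
| 9 | 1232 | 1220, 1122 | 0, 1 | ma | 22 | $A_1$ |
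| 13 | 0121, 1111 | 1220, 1122 | 0, 0 / 0, 1 | aa⁺ | 16 | 1 |
| 16 | 1110, 0121 | 0122, 1220 | −1, 1 / 1, 0 | aa⁻ | 14 | 1 |
| 7 | 1221 | 1242 | 0 | mm | 24 | $A_1\times A_1$ |
| 11 | 0121, 1111 | 1220 | 0 / 0 | cm | 18 | $A_1$ |
| 12 | 0121 | 1220, 1122 | 0, 0 | mc | 18 | $A_1$ |
| 14 | 1110, 0111 | 0122 | −1 / 1 | am | 16 | $A_1$ |
| 15 | 1110 | 0122, 1120 | −1, 1 | ma | 16 | $A_1$ |
| 17 | 1110, 0111 | 0122, 1120 | −1, 1 / 1, −1 | cc | 12 | 1 |
| 20 | 0010, 0001 | 1220, 1122 | 0, 0 / −1, 1 | ca | 10 | 1 |
| 21 | 0121, 1111 | 0100, 1000 | 0, −1 / 0, 1 | ac | 10 | 1 |
| 22 | 0110, 0011 | 0120, 1100 | 1, 0 / 0, −1 | aa | 8 | 1 |
| 10 | 1110 | 0122 | −1 | mm | 20 | $B_2$ |
| 18 | 0010, 0001 | 1220 | 0 / −1 | am | 12 | $A_1$ |
| 19 | 0121 | 0100, 1000 | 0, −1 | ma | 12 | $A_1$ |
| 23 | 0110, 0001 | 0120, 1000 | 1, −1 / −1, 0 | aa⁺ | 6 | 1 |
| 24 | 0010, 0001 | 0100, 1000 | −1, 0 / 0, 0 | aa⁻ | 4 | 1 |

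### Previous work

Exotic nilcones were introduced by Kato [K] in type $C$ and generalized by Antor [A2]. The only proof of the theorem that I know is in [A1]. It has three main steps.

- Sixteen stabilizers are obtained from Spaltenstein's classification of nilpotent classes [S] and the special isogeny of $F_4$. The other eight need a calculation over the Bruhat cells, which is left to the reader or to a computer.
- The list is shown to be complete by counting the $\mathbb F_q$-points of each orbit and comparing the sum with $\#\mathfrak N(\mathbb F_q)=q^{48}$. This equality is deduced from rational smoothness of $\mathfrak N$, proved with perverse sheaves.
- The pavings use 24 computed Borel stabilizers, a smoothness lemma from [DLP], and the theorems of Białynicki-Birula, Bass–Connell–Wright and Quillen–Suslin.

### What is new

The proof below uses none of those ingredients. We classify the orbits on $GV_s^+\times GV_l^+$ by a reduction to rank two, and find that this product equals $\mathfrak N$. One argument gives completeness, distinctness and the stabilizers. The pavings come from solving the equations directly, including those that are inseparable.

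Parts (1) and (3) use standard structure theory, Lang's theorem and one classical fact: in every characteristic, the stabilizer of a generic vector in the spin module of $\mathrm{Spin}_7$ is $G_2$ [GG, Table 1].

The representatives, the Schubert-cell decomposition and gradings in §5, and the sign argument and final count in §6 are from [A1]. The three orbits in a single summand are known ([CC]; see [R, §6.1]), but we reprove this. For part (2) we use a shortened form of the usual argument with small maps and the Fourier transform [Lu, Br].

## 2. Preliminaries

We use orthonormal coordinates $e_1,\dots,e_4$. A string of four signs denotes $\frac12(\pm1,\pm1,\pm1,\pm1)$. The positive roots are as follows.

| short | dual long | short | dual long |
|---|---|---|---|
| 0001 = (+−−−) | 1000 = $e_2-e_3$ | 0121 = (+−++) | 1220 = $e_2+e_3$ |
| 0010 = $e_4$ | 0100 = $e_3-e_4$ | 1111 = (++−−) | 1122 = $e_1-e_3$ |
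| 0011 = (+−−+) | 1100 = $e_2-e_4$ | 1121 = (++−+) | 1222 = $e_1-e_4$ |
| 0110 = $e_3$ | 0120 = $e_3+e_4$ | 1221 = (+++−) | 1242 = $e_1+e_4$ |
| 0111 = (+−+−) | 1120 = $e_2+e_4$ | 1231 = (++++) | 1342 = $e_1+e_3$ |
| 1110 = $e_2$ | 0122 = $e_1-e_2$ | 1232 = $e_1$ | 2342 = $e_1+e_2$ |

*Duality* is the linear map $abcd\mapsto(d,c,2b,2a)$. It preserves angles and positivity, and exchanges short and long roots up to scaling. In Table 1 it exchanges the rows 2↔3, 5↔6, 8↔9, 11↔12, 14↔15, 18↔19, 20↔21, and fixes the others.

We represent $W$ in $G(\mathbb F_2)$, so that $wv_\beta=v_{w\beta}$. Let $U_\alpha=\{x_\alpha(t)\}$ be the root groups. For $\beta\ne-\alpha$, Chevalley's formulas [Ca, §4.3] reduce to
$$x_\alpha(t)v_\beta=\begin{cases}v_\beta+t^e\,v_{\beta+e\alpha}&\text{if }e:=-\langle\beta,\alpha^\vee\rangle>0,\\ v_\beta&\text{if }(\alpha,\beta)\ge0.\end{cases}\tag{1}$$
In the first case $e=2$ if $\alpha$ is short and $\beta$ is long, and $e=1$ otherwise. The roots $\beta+e\alpha=s_\alpha\beta$ arising there are exactly the roots of the same length as $\beta$ at $60^\circ$ or $90^\circ$ from $\beta$.

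An *$A_2$-pair* is a set $\{\eta,\eta'\}$ of two roots of equal length at $120^\circ$. Its sum is a root of that length, and the Cauchy–Schwarz inequality gives:
$$\text{the only root obtuse to both }\eta\text{ and }\eta'\text{ is }-\eta-\eta'.\tag{2}$$

We shall use three elementary tools.

**Clearing.** Grade the roots by a linear form. Let $y=\sum y_\beta v_\beta$ lie in $V_s$ or in $V_l$. Suppose that the support of its lowest-degree component is a root $\eta$ or an $A_2$-pair $\{\eta,\eta'\}$. Let $\beta\neq-\eta'$ be a root of the same length and higher degree, at $60^\circ$ or $90^\circ$ from $\eta$. Write $\beta=\eta+e\alpha$ as in (1).

By (1) and (2), $x_\alpha(t)$ adds $t^ey_\eta$ to $y_\beta$ and changes no other coefficient of degree at most $\deg\beta$. So we can make the coefficients of any set of such roots $\beta$ vanish, working in order of increasing degree. The required parameters $t$ are unique, because $t\mapsto t^e$ is a bijection of $k$.

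**Two weight vectors.** Let a connected reductive group act linearly, and let $v,v'$ be vectors of weights $\nu,\nu'$ whose lines have parabolic stabilizers. By the Bruhat decomposition, the orbits on pairs of translates of these lines correspond to the Weyl group orbits on pairs of translates of $\nu,\nu'$.

Suppose that $\nu,\nu'$ are part of a basis of the character lattice. Then the torus rescales $v$ and $v'$ independently. Intersecting the two parabolics shows that the stabilizer of $(v,v')$ is connected. It is generated by a subtorus of codimension two and the $U_\alpha$ with $(\alpha,\nu)\ge0$ and $(\alpha,\nu')\ge0$.

**Lemma 1.** *Let $K'\subset K$ be algebraic groups and $\sigma:\mathbb A^n\to K$ a morphism with $\sigma(0)=1$. Suppose that $(t,g)\mapsto\sigma(t)g$ is a bijection $\mathbb A^n\times K'\to K$. Then $\dim K'=\dim K-n$, and $K'/K'^\circ\to K/K^\circ$ is an isomorphism.*

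*Proof.* The dimension formula and surjectivity are clear. As $C$ runs over the components of $K'$ contained in $K^\circ$, the sets $\sigma(\mathbb A^n)C$ are disjoint dense constructible subsets of $K^\circ$. So there is only one such $C$. ∎

## 3. One summand

Let $\gamma$ be a root. The stabilizer $P_\gamma$ of the line $kv_\gamma$ is the parabolic subgroup with roots $\{\alpha:(\alpha,\gamma)\ge0\}$. It acts on this line by a character, which we also call $\gamma$.

Let $\Sigma_\gamma$ be the set of roots of the same length as $\gamma$ at $60^\circ$ from $\gamma$. For $\gamma=e_1$ it is the cube $\frac12(1,\pm1,\pm1,\pm1)$. Using $W$ and duality, we see that $\Sigma_\gamma$ always consists of four $A_2$-pairs $\{\beta,\gamma-\beta\}$. Roots from different pairs are at $60^\circ$ or $90^\circ$. The stabilizer of $\gamma$ in $W$ is transitive on $\Sigma_\gamma$. Put
$$S_\gamma=\bigoplus_{\beta\in\Sigma_\gamma}kv_\beta,\qquad E_\gamma=S_\gamma\oplus kv_\gamma,$$
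$$q(y)=\sum_{\{\beta,\gamma-\beta\}}y_\beta\, y_{\gamma-\beta},\qquad Q_\gamma=\{y\in E_\gamma:q(y)=1\}.$$
By (1), $E_\gamma$ is stable under $P_\gamma$, and the unipotent radical of $P_\gamma$ acts trivially on $E_\gamma/kv_\gamma$.

**Lemma 2.** *We have $q(py)=\gamma(p)q(y)$ for $p\in P_\gamma$ and $y\in E_\gamma$. If $g\in G$ and $gQ_\gamma$ meets $Q_\gamma$, then $gv_\gamma=v_\gamma$.*

*Proof.* The first claim is clear for $T$ and for the unipotent radical. For $\alpha\perp\gamma$, the element $x_\alpha(t)$ changes at most one factor in each term of $q$. It therefore changes $q(y)$ by
$$t^e\sum_{\beta\in\Sigma_\gamma,\ (\alpha,\beta)<0}y_\beta\,y_{\gamma-s_\alpha\beta}.$$
The involution $\beta\mapsto\gamma-s_\alpha\beta$ of the index set has no fixed point, since $\beta$ and $s_\alpha\beta$ are not at $120^\circ$. So the terms cancel in pairs.

Now let $y$ and $gy$ lie in $Q_\gamma$. Write $g=pwp'$ with $p,p'\in P_\gamma$ and $w\in W$. The vector $p^{-1}gy=wp'y$ lies in $E_\gamma\cap E_{w\gamma}$, and $q$ does not vanish on it. Hence some $\beta$ and $\gamma-\beta$ are both weights of $E_{w\gamma}$. This gives $(\gamma,w\gamma)\ge(\gamma,\gamma)$, so $w\gamma=\gamma$ and $g\in P_\gamma$. The first claim now gives $\gamma(g)=1$. ∎

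**Proposition 3.** *Let $\gamma$ be short, respectively long. Then $GV_s^+$, respectively $GV_l^+$, consists of the three orbits $0$, $Gv_\gamma$ and $GQ_\gamma$. Their stabilizers are connected and are as in rows 1, 3, 5, respectively 1, 2, 6, of Table 1.*

*Proof.* Let $\eta,\eta'$ be the two simple roots of the length of $\gamma$, and grade by height. By (2), every other positive root of this length is at $60^\circ$ or $90^\circ$ from one of them. So clearing moves any $y$ in $V_s^+$ (respectively $V_l^+$) with $y_\eta y_{\eta'}\ne0$ into $kv_\eta+kv_{\eta'}\subset E_{\eta+\eta'}$. These $y$ are dense, and $GE_\gamma$ is closed because $G/P_\gamma$ is complete. Hence $GE_\gamma$ contains $V_s^+$ (respectively $V_l^+$).

Next let $y\in E_\gamma\setminus kv_\gamma$. Clearing with a generic grading brings its $S_\gamma$-part to the form $av_\beta+bv_{\gamma-\beta}$ with $a\ne0$. The group $U_{\gamma-\beta}$ then removes the coefficient of $v_\gamma$. Using $T$ and $W$, we find that $y$ is conjugate to $v_\gamma$ if $q(y)=0$, and to one fixed vector $y_0=v_\beta+v_{\gamma-\beta}$ otherwise. Both orbits meet $V^+$.

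Since $\gamma$ is conjugate to a fundamental weight, $G_{v_\gamma}=L\ltimes R_u(P_\gamma)$, where $L$ is the derived group of the Levi factor. This group is connected of dimension $21+15=36$. For short $\gamma$ we have $L=\mathrm{Spin}_7$, and the weights show that $S_\gamma$ is its spin module. For long $\gamma$ we have $L=Sp_6$, acting on the spin module through the bijective isogeny $Sp_6\to\mathrm{Spin}_7$.

By the second paragraph, $y_0$ lies in the dense orbit of the Levi factor on $S_\gamma$. So $L_{y_0}$ is connected of type $G_2$ [GG, Table 1]. The group $L_{y_0}\ltimes R_u(P_\gamma)$ acts on $y_0+kv_\gamma$, and $U_\beta$ acts simply transitively there. By Lemmas 1 and 2, $G_{y_0}$ is connected of dimension $14+15-1=28$, with reductive quotient $G_2$. In particular the three orbits are distinct. ∎

Call the vectors in $Gv_\gamma$ *minimal* and those in $GQ_\gamma$ *regular*. The *anchor* of a minimal vector is the vector itself. The anchor of a vector in $gQ_\gamma$ is $gv_\gamma$. By Lemma 2 the anchor is well defined and $G$-equivariant, and the set of vectors with anchor $v_\gamma$ is $\{v_\gamma\}\cup Q_\gamma$.

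## 4. The orbits: proof of (1)

We classify the orbits on $GV_s^+\times GV_l^+$, which contains $\mathfrak N$. Proposition 3 gives the five orbits of vectors $y+z$ with $y=0$ or $z=0$. From now on, both $y\in GV_s^+$ and $z\in GV_l^+$ are nonzero.

### Step 1. The anchors have three relative positions

The stabilizer of $e_1$ in $W$ consists of the signed permutations of $e_2,e_3,e_4$. So $W$ has three orbits on pairs (short root, long root), represented by
$$\delta=e_1,\qquad \gamma=e_1+e_2,\quad e_2+e_3,\quad -e_1+e_2 .$$
They are distinguished by the *position* $(\delta,\gamma)=1,0,-1$. In each case $\delta,\gamma$ are part of a basis of the character lattice.

By §2 we may assume that the anchors of $y,z$ are $v_\delta,v_\gamma$. Their joint stabilizer is $H=M\ltimes R$. Here $M$ is generated by the $U_\alpha$ with $\alpha\perp\delta,\gamma$, and $R$ is generated by the other $U_\alpha$ with $(\alpha,\delta)\ge0$ and $(\alpha,\gamma)\ge0$. In the three positions,
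$$M=Sp_4,\quad SL_2\times SL_2,\quad Sp_4,\qquad\qquad\dim R=20,\quad18,\quad10 .$$
It remains to find the $H$-orbits on $(\{v_\delta\}\cup Q_\delta)\times(\{v_\gamma\}\cup Q_\gamma)$.

Grade $S_\delta$ by $(\cdot,\gamma)$ and $S_\gamma$ by $(\cdot,\delta)$. The graded pieces have dimensions $4,4$ in positions $\pm1$, and $2,4,2$ in position $0$. The form $q$ pairs the lowest piece with the highest.

For regular $y$, let the *leading term* $\operatorname{lt}(y)$ be the lowest nonzero component of its $S_\delta$-part. For minimal $y$ put $\operatorname{lt}(y)=0$. Since $q=1$ on $Q_\delta$, the vector $y$ has one of three types:

- **m**: $y$ is minimal;
- **a**: $\operatorname{lt}(y)$ is a nonzero vector of the lowest piece;
- **c** (only in position $0$): $\operatorname{lt}(y)$ lies in the central piece, and $q(\operatorname{lt}(y))=1$.

Define the leading term and type of $z$ in the same way. Each root group of $R$ either raises degrees or acts trivially on $E_\delta/kv_\delta$, and likewise on $E_\gamma/kv_\gamma$. So $\operatorname{lt}(y+z):=\operatorname{lt}(y)+\operatorname{lt}(z)$ is $R$-invariant and $M$-equivariant.

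### Step 2. The $M$-orbits of leading terms

*Positions $\pm1$.* The two lowest pieces have $Sp_4$-weights $\frac12(\pm e_3\pm e_4)$ and $\pm e_3,\pm e_4$. In each piece, the stabilizer of a weight line is a parabolic of codimension 3. So $Sp_4$ is transitive on the lines, and hence on the nonzero vectors. The stabilizer of a nonzero vector is connected, of dimension 6 and type $A_1$.

One weight from each piece gives a basis of the character lattice, and the angle between the two is $45^\circ$ or $135^\circ$. By §2 there are two orbits on pairs of nonzero vectors, which we call aa⁺ and aa⁻. Their stabilizers are connected and unipotent, of dimensions 4 and 2. So there are five orbits in all: mm, am, ma, aa⁺, aa⁻.

*Position $0$.* The two factors of $M$ have roots $\pm e_4$ and $\pm(e_2-e_3)$. The lowest piece of $S_\delta$ is the natural module of the first factor. The lowest piece of $S_\gamma$ is the natural module of the second. The central pieces have weights $\frac12(e_1\pm(e_2-e_3)\pm e_4)$ and $e_2\pm e_4,\ e_3\pm e_4$. By (1) they are spaces of $2\times2$ matrices with $q=\det$, on which $(g,h)\in M$ acts by
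$$c\mapsto g\,c\,h^{-1},\qquad c'\mapsto F(g)\,c'\,h^{-1}.$$
Here $F$ squares the matrix entries.

Each of the nine pairs of types is a single orbit:

- For mm, am, ma, aa the two factors act separately. The stabilizers are $SL_2^2$, $\mathbb G_a\times SL_2$, $SL_2\times\mathbb G_a$ and $\mathbb G_a^2$.
- For cm and mc we can make the matrix the identity. The stabilizers are $\{h=g\}$ and $\{h=F(g)\}$, both isomorphic to $SL_2$.
- These two subgroups are transitive on the nonzero vectors of either natural module. So ca and ac are single orbits with stabilizer $\mathbb G_a$.
- For cc, the subgroup $\{h=g\}$ acts on $c'\in SL_2$ by $F(g)c'g^{-1}$. This action is transitive by Lang's theorem, and the stabilizer is $SL_2(\mathbb F_2)\cong S_3$.

We have found $5+9+5=19$ orbits of leading terms.

These are matched with Table 1 as follows. The anchors of $\xi_i$ are $v_\delta$ and $v_\gamma$, where $\delta=\sum J_s$ and $\gamma=\sum J_l$. The Gram matrix lists the products $(\beta,\eta)$, with rows indexed by $\beta\in J_s$ and columns by $\eta\in J_l$. The sum of its entries is the position. Its row and column sums are the degrees, so type c corresponds to two equal sums.

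In positions $\pm1$, two leading roots have inner product $-\frac12$ plus the inner product of their $Sp_4$-weights. So the entry in the row and column with smaller sum is $0$ for aa⁺ and $-1$ for aa⁻. The table now shows that each of the 19 orbits is represented exactly once.

### Step 3. The leading term determines the orbit

Fix $\xi=\xi_i$, with anchors $v_\delta,v_\gamma$. Let $Y$ be the set of vectors with the same anchors and leading term as $\xi$. Let $K=M_{\operatorname{lt}(\xi)}\ltimes R$ be the stabilizer of these data in $G$. It contains $G_\xi$.

**Claim.** *There is a morphism $\sigma:\mathbb A^n\to K$ with $\sigma(0)=1$ such that $t\mapsto\sigma(t)\xi$ is a bijection onto $Y$. Unless $i=17$ or $23$, it takes values in $R$.*

*Proof.* Let $y+z\in Y$. If $y$ is regular, clear the coefficients of all roots of $\Sigma_\delta\setminus J_s$ whose degree exceeds that of $\operatorname{lt}(y)$. Since $q(y)=1$, the $S_\delta$-part of $y$ becomes $\sum_{\beta\in J_s}v_\beta$. The root groups used have $\alpha\perp\delta$ and $(\alpha,\gamma)>0$. So they lie in $R$ and do not change the $S_\gamma$-part of $z$. Treat $z$ in the same way.

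Thus a unique choice of parameters brings $y+z$ to the form $\xi+tv_\delta+t'v_\gamma$. The term $tv_\delta$ is present only if $y$ is regular, and $t'v_\gamma$ only if $z$ is regular.

The group $K$ fixes $v_\delta$ and $v_\gamma$. So it remains to find, for regular $y$, a family of elements taking $\xi$ to $\xi+tv_\delta$, and likewise for regular $z$. Such elements automatically lie in $K$.

Suppose that $J_s$ has two elements and that the row of $\beta\in J_s$ in the Gram matrix has no negative entry. Then $U_\beta\subset R$, and $x_\beta(t)\xi=\xi+tv_\delta$ by (1). The same holds for columns and $v_\gamma$. Table 1 provides such rows and columns except when $i=17$ or $23$. In these two cases (1) gives
$$x_{1222}(t^2)\,x_{1110}(t)\,\xi_{17}=\xi_{17}+tv_\delta,\qquad x_{1121}(t)\,x_{0122}(t)\,\xi_{17}=\xi_{17}+tv_\gamma,$$
$$x_{1100}(t^2)\,x_{0110}(t)\,\xi_{23}=\xi_{23}+tv_\delta,\qquad x_{0011}(t)\,x_{0120}(t)\,\xi_{23}=\xi_{23}+tv_\gamma .$$
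This proves the claim. ∎

So the 24 vectors $\xi_i$ represent the distinct orbits on $GV_s^+\times GV_l^+$. They all lie in $V^+$, and therefore
$$\mathfrak N=GV_s^+\times GV_l^+ .$$

By Lemma 1, $A(\xi)$ is the component group of $M_{\operatorname{lt}(\xi)}$. This is $S_3$ for $i=17$ and is trivial otherwise. Lemma 1 also gives
$$\dim G_\xi=\dim M_{\operatorname{lt}(\xi)}+\dim R-\dim Y .$$
A vector of type a contributes $8-4=4$ to $\dim Y$ in positions $\pm1$, and $8-2=6$ in position $0$. Type c contributes $2+1=3$, and type m contributes $0$. This gives the dimensions in Table 1.

For $i\ne17,23$ the group $R$ is transitive on $Y$. So $G_\xi$ maps onto $M_{\operatorname{lt}(\xi)}$ with unipotent kernel. For $i=17,23$ the group $K^\circ$ is unipotent. The reductive quotients are therefore those found in Step 2. This proves (1). ∎

## 5. Affine pavings: proof of (3)

Let $\xi=\xi_i$ and $X_w=\mathcal B_\xi\cap BwB/B$. We show that $X_w$ is empty, an affine space, or (only for $i=17$) a disjoint union of two affine spaces. Ordering the Schubert cells by dimension then gives the paving.

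### The equations

Let $N=\Phi^+\setminus w\Phi^+$ and $u(t)=\prod_{\alpha\in N}x_\alpha(t_\alpha)$, in any fixed order. The map $t\mapsto u(t)^{-1}wB$ identifies $\mathbb A^N$ with $BwB/B$. Write $u(t)\xi=\sum_\beta f_\beta(t)v_\beta$. Then
$$X_w=\{t: f_\beta(t)=0\text{ for all }\beta\in N\}.$$

Two roots of $J$ of the same length are incomparable in the root order, so $f_\eta=1$ for $\eta\in J$. Thus $X_w$ is empty unless $J\subset w\Phi^+$, which we now assume. This has two consequences.

- **(P1)** No root in the convex cone spanned by $J$ lies in $N$.
- **(P2)** If $\eta\in J$, $\alpha\in\Phi^+$ and $\eta+e\alpha\in N$ with $e>0$, then $\alpha\in N$. So $t_\alpha$ is one of our variables.

We may discard $f_\beta$ unless $\beta$ lies above a root of $J$ of the same length, since it is zero otherwise. By (1) and (P2), the linear part of a remaining equation $f_\beta$ is $\sum t_{\beta-\eta}$. The sum runs over the $\eta\in J$ of the same length as $\beta$ with $\beta-\eta\in\Phi^+$. Call an equation or variable short or long according to its root. From (1) and (2) we obtain:

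- **(P3)** Each variable occurs in the linear part of at most one short equation and at most one long equation. A short variable does not occur in the linear part of a long equation.

Call a root $\beta$ *ordinary* if $\beta=\eta+\alpha$ with $\eta\in J$ and $\alpha\in\Phi^+$ both of the same length as $\beta$. Call $\beta$ *exceptional* if it lies strictly above a root of $J$ of the same length but is not ordinary.

*The ordinary equations have linearly independent linear parts.* Indeed, by (P3) each short one contains a variable that occurs in no other. The long ones have nonzero linear parts in disjoint sets of variables.

### The cases $i\ne17$

Give $\alpha_1,\dots,\alpha_4$ the following degrees, taken from [A1]:

- $(1,2,1,1)$ for $i=6,9,12,13,20$;
- $(2,1,1,1)$ for $i=15,22$;
- $(3,1,1,2)$ for $i=16,23$;
- $(1,1,1,1)$ otherwise.

The degree is then constant on $J_s$ and constant on $J_l$. So each $f_\beta$ is homogeneous when $\deg t_\alpha=\deg\alpha>0$.

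In a positively graded polynomial ring, homogeneous polynomials with independent linear parts are part of a coordinate system. To see this, add variables until the linear parts form a basis. The resulting polynomials generate the ring, by induction on the degree.

It therefore suffices to make the linear parts independent, keeping homogeneity and the zero set. Only exceptional equations can cause trouble. Subtracting roots in the list of §2 gives all the short exceptional roots, shown below. For the values of $i$ not shown there are none. The long exceptional roots follow by duality.

| $i$ | short exceptional roots | excluded by (P1) |
|---|---|---|
| 10, 15 | 1232 | 1232 = 1110 + 0122 |
| 19 | 1121, 1221 | 1121 = 0121 + 1000, 1221 = 0121 + 1000 + 0100 |
| 23 | 1110, 1121 | 1110 = 0110 + 1000, 1121 = 0001 + 0120 + 1000 |
| 24 | 0110, 1110, 1221 | all, since $J$ is the set of simple roots |
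| 12 | 1121, 1221 | |
| 18, 20 | 0110, 1110, 1221 | 1221 = 0001 + 1220 |
| 22 | 1110, 1111 | 1111 = 0011 + 1100 |

So exceptional equations occur only in the following three situations.

**$i=12,18,20$.** The exceptional equations are short. Their linear parts are $t_{1000},t_{1100}$ for $i=12$, and $t_{0100},t_{1100}$ for $i=18,20$. The only root obtained by adding one of these subscripts to an element of $J_l$ is $1222=1122+0100$, for $i=20$. It equals $1220+2\cdot0001$, so (P1) excludes it. By (P3) these variables occur in no other linear part, and independence follows.

**$i=11,19,21$.** These are the dual cases. Each exceptional root $\beta\in N$ is long and lies above just one $\eta\in J_l$. We have $\beta=\eta+2\alpha$ with $\alpha\in\{0001,0010,0011\}$. Only these three short root groups can contribute to $f_\beta$, and they act on $V_l$ through squares. So $f_\beta$ is the square of a homogeneous polynomial with linear part $t_\alpha$. Replace $f_\beta$ by this square root. By the dual of the previous case, $t_\alpha$ occurs in no other linear part.

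**$i=22$.** The remaining exceptional roots are $1110$ and $0122$. We have
$$f_{1110}=t_{1000},\quad f_{1120}=t_{1000}+t_{0010}^2,\quad f_{0122}=t_{0001}^2,\quad f_{0111}=t_{0001}+t_{0100}.$$
These four variables occur in no other linear part. If $f_{0122}$ is imposed, replace it by $t_{0001}$. If both $f_{1110}$ and $f_{1120}$ are imposed, replace the latter by $t_{0010}$. The linear parts are then independent.

So every nonempty $X_w$ is an affine space when $i\ne17$.

### The case $i=17$

By (P1), the roots $1221=1110+0111$, $1231=0111+1120$ and $1232=1110+0122$, and their duals, are not in $N$. Put $a=t_{1000}$ and $b=t_{0001}$, and place the corresponding factors leftmost in $u(t)$. Read $t_\alpha$ as $0$ when $\alpha\notin N$. By (1), the equations of $X_w$ are among
$$f_{0121}=t_{0010},\qquad f_{1121}=t_{0011}+a\,t_{0010},\qquad f_{1111}=a+b,$$
$$f_{1220}=t_{0100},\qquad f_{1222}=t_{1100}+b^2t_{0100},\qquad f_{1122}=a+b^2 .$$

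By (P2), each imposed equation in the first two columns eliminates its first variable. So does an equation in the last column, if only one of the two is imposed. In these cases $X_w$ is an affine space.

If both equations of the last column are imposed, then $\alpha_1,\alpha_4\in N$ and $(a,b)$ is $(0,0)$ or $(1,1)$. Correspondingly, $X_w$ is a disjoint union of two affine spaces $X_w^0$ and $X_w^1$. This proves (3). ∎

## 6. The Springer correspondence: proof of (2)

**Lemma 4.** *The sign character of $A(\xi_{17})$ does not occur in $H_*(\mathcal B_{\xi_{17}})$.*

*Proof* (following [A1]). For $\xi=\xi_{17}$ the roots of $M$ are $\pm\alpha_1,\pm\alpha_4$, and $\operatorname{lt}(\xi)=\xi$. By §4, $M_\xi\cong S_3$ maps isomorphically onto $A(\xi)$. By (1) it contains the involutions $\tau_\pm=x_{\pm\alpha_1}(1)\,x_{\pm\alpha_4}(1)$.

The classes of the closures of the cells form a basis of $H_*(\mathcal B_\xi)$. A class fixed by an involution has zero sign component. So it suffices to show that each cell is stable under an involution in $M_\xi$.

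Every $X_w$ is stable under $\tau_+\in B$. Suppose that $X_w$ has two components. Then $X_w^0=\mathcal B_\xi\cap U'wB/B$, where $U'$ is the product of the positive root groups other than $U_{\alpha_1}$ and $U_{\alpha_4}$. The element $\tau_-$ normalizes $U'$. It also fixes $wB$, because $\alpha_1,\alpha_4\in N$. So $\tau_-$ preserves $X_w^0$, and $\tau_+\tau_-\tau_+$ preserves $X_w^1=\tau_+X_w^0$. ∎

**Lemma 5.** *We have $\mu_*\overline{\mathbb Q}_\ell[48]\cong\bigoplus_{\chi\in\operatorname{Irr}W}\chi\otimes\mathcal F_\chi$, where the $\mathcal F_\chi$ are pairwise non-isomorphic simple perverse sheaves.*

*Proof.* The annihilator of $V^+$ in $V^*$ is the sum $V_0^*\oplus V^{*+}$ of the zero and positive weight spaces. Consider the proper map
$$\pi:\mathcal E=G\times^B(V_0^*\oplus V^{*+})\longrightarrow V^*$$
between smooth irreducible varieties of dimension 52.

Let $h_\alpha$ be the image of $H_\alpha$ in the summand of $V$ that contains $v_\alpha$. It is nonzero, since $\alpha$ is conjugate to a simple root. So
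$$D=\{\phi\in V_0^*:\phi(h_\alpha)\ne0\text{ for all }\alpha\}$$
is dense and open in $V_0^*$. For $\phi\in V_0^*$, Chevalley's formulas give $x_\alpha(t)\phi=\phi+t\,\phi(h_\alpha)\,v_{-\alpha}^*$. By induction on height, the action map $R_u(B)\times D\to D+V^{*+}$ is therefore an isomorphism. Thus $\mathcal E^\circ=G\times^TD$ is open in $\mathcal E$. The same formula shows that $d\pi$ is surjective on $\mathcal E^\circ$, so $\pi$ is étale there. The group $W$ acts freely on $\mathcal E^\circ$ over $V^*$, by $w(g,\phi)=(gw^{-1},w\phi)$.

Let $Z=\mathcal E\times_{V^*}\mathcal E$. The $G$-orbit of $(B,wB)$ has dimension $24+l(w)$, and over it $Z$ is a vector bundle of rank $28-l(w)$. So $Z$ has exactly $|W|$ irreducible components, all of dimension 52. The graphs of the elements of $W$ on $\mathcal E^\circ$ are $|W|$ disjoint irreducible locally closed subsets of $Z$ of dimension 52. Hence their closures are exactly these components.

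In particular, over a dense open set $\Omega\subset V^*$ the graphs exhaust $Z$. So over $\Omega$ the map $\pi$ is a connected Galois covering with group $W$. Also every component of $Z$ dominates $V^*$, so the part of $Z$ over $V^*\setminus\Omega$ has dimension less than 52. Thus $\pi$ is small.

For a small proper map from a smooth variety, the direct image of the shifted constant sheaf is the intermediate extension of its generic local system [Ac, §3.8]. Therefore
$$\pi_*\overline{\mathbb Q}_\ell[52]\cong\bigoplus_\chi\chi\otimes IC(\mathcal L_\chi),$$
where the $\mathcal L_\chi$ are pairwise non-isomorphic irreducible local systems on $\Omega$.

The Fourier–Deligne transform is an equivalence on perverse sheaves and commutes with proper direct image on the base. Up to a Tate twist, it takes the constant perverse sheaf on a subbundle to that on its annihilator [La, §§1.2–1.3]. Apply this to the subbundle $\mathcal E$ of $G/B\times V^*$, whose annihilator is $G\times^BV^+$. The transform takes $\pi_*\overline{\mathbb Q}_\ell[52]$ to $\mu_*\overline{\mathbb Q}_\ell[48]$, and the lemma follows. ∎

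Each $\mathcal F_\chi$ is $G$-equivariant and supported on $\mathfrak N$. By part (1) it equals $IC(Gx,\rho)$ for a pair $(x,\rho)$ that is unique up to conjugacy. Taking stalks at $x$ shows that $\rho$ occurs in $H^*(\mathcal B_x)$. As $\rho$ is self-dual, it also occurs in $H_*(\mathcal B_x)$.

So $\chi\mapsto(x,\rho)$ injects the 25 irreducible characters of $W$ into the set of pairs that occur. By part (1) there are $23+3=26$ pairs in all. By Lemma 4, the pair $(\xi_{17},\mathrm{sgn})$ does not occur. Hence the injection is a bijection, and this is the only missing pair. The theorem is proved. ∎
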